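\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\begin{document}

\title{An exact exponent for self-repelling walks with fading memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a simple random walk on $\ZZ^d$, $d\leq 3$, which pays an energy $\beta t^{-p}$ for each pair of visits to a site made $t$ steps apart. Caracciolo, Parisi and Pelissetto conjectured in 1994 that, once $p$ drops below $2-d/2$, this walk is superdiffusive with exponent $\nu=(2-p)/d$. We prove their conjecture in each of the dimensions one, two and three, for small $\beta$ and for an interval of values of $p$ below $2-d/2$. The mean-square displacement is determined up to a constant factor close to one, and the exponent does not depend on $\beta$. At $p=2-d/2$ we show that the mean-square displacement is asymptotic to $n(\kappa_d\beta\log n)^{2/d}$, with $\kappa_d$ explicit, and that the endpoint is asymptotically Gaussian.
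\end{abstract}

\section{Introduction}

A random path which is discouraged from revisiting sites has to spread out. On the line the effect is as strong as it could be. Benjamini and Berestycki \cite{BB} proved that Brownian motion conditioned to have bounded local time is ballistic, and Greven and den Hollander \cite{GdH} had proved the same for the weakly self-avoiding walk on $\ZZ$. Mottram \cite{M} then found that the speed in \cite{BB} changes with the way the conditioning is carried out. This led him to look for exponents which measure the repulsion and are insensitive to such details.

The most basic exponent of this kind is $\nu$, defined by saying that a path of length $n$ has size about $n^{\nu}$. In the models above the path remembers its past perfectly, and $\nu=1$. Intermediate values are expected if the memory fades. For $\beta>0$ and $p\geq0$, let $\QQ_n$ be the law on nearest-neighbour paths $S_0=0,S_1,\dots,S_n$ in $\ZZ^d$ which is proportional to
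\begin{equation}\label{eq:model}
\exp\Big(-\beta\sum_{0\leq i<j\leq n}\frac{\one\{S_i=S_j\}}{(j-i)^p}\Big).
\end{equation}
We write $\QQ_n(F)$ for the expectation of $F$, and do likewise for other measures. When $p=0$ this is the weakly self-avoiding walk. For $d\leq3$, Caracciolo, Parisi and Pelissetto \cite{CPP} predicted that
\begin{equation}\label{eq:CPP}
\nu=\max\Big\{\frac12,\ \min\Big\{\nu_{\mathrm{SAW}},\ \frac{2-p}{d}\Big\}\Big\},
\end{equation}
where $\nu_{\mathrm{SAW}}$ is the exponent of the self-avoiding walk. See \cite[Chapter 5]{dH} for an account of this conjecture.

There are rigorous results at both extremes. Kennedy \cite{K} proved ballistic behaviour for $d=1$, $p<1$ and large $\beta$. Van der Hofstad, den Hollander and Slade \cite{HHS} proved diffusive behaviour for $p>2-d/2$ and small $\beta$. As far as we know, no exponent strictly between $1/2$ and $1$ has been established for \eqref{eq:model} in any dimension. We establish a continuum of them. Put
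\[
\eps=2-\frac d2-p,\qquad \kappa_d=\frac d2\Big(\frac{d}{2\pi}\Big)^{d/2},\qquad
\Phi(x,y)=\int_x^y t^{\eps-1}\,\dd t,\qquad D_n=\big(1+\kappa_d\,\beta\,\Phi(1,n)\big)^{2/d}.
\]
Let $G_{n,v}(z)=2(2\pi v)^{-d/2}e^{-|z|^2/2v}$ if $z_1+\dots+z_d\equiv n \pmod 2$, and $G_{n,v}(z)=0$ for all other $z\in\ZZ^d$.

\begin{theorem}\label{thm:main}
Let $d\in\{1,2,3\}$ and $\eta\in(0,1)$. There is an $\eps_0>0$ such that, whenever $0<\beta\leq\eps_0$ and $0\leq\eps\leq\eps_0$,
\begin{equation}\label{eq:main}
(1-\eta)\,nD_n\leq\QQ_n(|S_n|^2)\leq(1+\eta)\,nD_n\qquad\text{for all }n\geq1,
\end{equation}
and $\sum_z|\QQ_n(S_n=z)-G_{n,nD_n/d}(z)|\leq\eta$ for all large $n$. In particular, if $\eps>0$ then
\[
\QQ_n(|S_n|^2)\asymp n^{2\nu}\qquad\text{with}\qquad \nu=\frac{2-p}{d}>\frac12 .
\]
\end{theorem}

On the line which separates the two regimes we obtain exact asymptotics.

\begin{theorem}\label{thm:critical}
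Let $d\in\{1,2,3\}$ and $p=2-d/2$. For every sufficiently small $\beta>0$, as $n\to\infty$,
\[
\QQ_n(|S_n|^2)\sim n\,(\kappa_d\,\beta\log n)^{2/d}\qquad\text{and}\qquad
\sum_z|\QQ_n(S_n=z)-G_{n,nD_n/d}(z)|\longrightarrow0 .
\]
\end{theorem}

\begin{remark}
Both $\beta$ and $\eps$ have to be small, so the full conjecture \eqref{eq:CPP} remains open. Within our range, however, the value of $\nu$ is exact. It is not the beginning of an expansion in $\eps$.
\end{remark}

\subsection{Why the exponent is exact}

Keep only the terms of \eqref{eq:model} with $j-i\leq L$. The resulting walk is diffusive, with variance $s$ per step in each coordinate, say. A loop of length $t$ has probability about $(2\pi st)^{-d/2}$, and it reduces the variance of the endpoint by about $st$. To first order, penalising such loops therefore gives
\begin{equation}\label{eq:flow}
\frac{\dd s}{\dd L}\approx\beta L^{-p}(2\pi sL)^{-d/2}sL,\qquad\text{that is,}\qquad
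\frac{\dd (s^{d/2})}{\dd L}\approx\frac d2(2\pi)^{-d/2}\beta L^{\eps-1}.
\end{equation}
The last expression does not involve $s$. A small relative error in it changes the amplitude of $s$, but not its exponent. Moreover the effective interaction $\beta L^\eps s^{-d/2}$ stays of order at most $\beta+\eps$ for all $L$.

We claim no novelty for this heuristic. The difficulty is to justify it at every scale. The interaction is not summable over scales, and in dimensions two and three it is not small conditionally on an arbitrary past. We therefore never estimate conditional probabilities. Instead we bound the unnormalised weight of a stretch of path by a product of a function of its past, a function of its future and a Gaussian, in a way which is almost sharp on average. We show that this property reproduces itself as the memory grows.

Induction on the memory goes back to Brydges and Spencer \cite{BS}, and Kennedy \cite{K} used a real-space renormalisation for this model. Our local limit estimate uses the spectral method of Nagaev \cite{N} and Guivarc'h and Hardy \cite{GH}. Slade \cite{S} has computed the susceptibility exponent, to first order, for a weakly self-avoiding walk with heavy-tailed steps just below its critical dimension; that is a different model, treated by different means. For the strictly self-avoiding walk on $\ZZ^d$ see the sub-ballisticity theorems in \cite{DH,APPP}, and for recent work on the exponent $3/4$ on the honeycomb lattice see \cite{O}. None of these results is used below.

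\subsection{Outline of the paper}

Section \ref{sec:prelim} introduces the walk with finite memory and defines an \emph{envelope}, which is our inductive hypothesis. Section \ref{sec:single} derives a local limit theorem and a second moment bound from it. In Section \ref{sec:main} we pass from one scale to the next, justify \eqref{eq:flow} and prove Theorem \ref{thm:main}. Theorem \ref{thm:critical} is proved in Section \ref{sec:critical}, and Section \ref{sec:open} discusses what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Walks with finite memory}

We identify a path with its sequence of steps. Let $\Omega_n$ be the set of words of length $n$ in the $2d$ unit vectors. Concatenation is written as juxtaposition, $\emptyset$ is the empty word, and $\omega^*$ is $\omega$ read backwards. For an interval $J\subseteq\{1,\dots,n\}$ put $X_J=\sum_{i\in J}\omega_i$, and write $X$ for the sum of all the letters. Define
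\[
\varphi_J=\beta|J|^{-p}\one\{X_J=0\},\qquad V_L=\sum_{|J|>L}\varphi_J,\qquad
w_L(\omega)=(2d)^{-n}\exp\Big(-\sum_{|J|\leq L}\varphi_J\Big).
\]
Thus $\QQ_n$ is proportional to $w_Le^{-V_L}$ for every $L$. Note that $w_L(\omega^*)=w_L(\omega)$ and $w_L(\emptyset)=1$. A function on $\Omega_L$ is evaluated on a longer word by applying it to the last $L$ letters.

Fix $L$ and write $w=w_L$. For $k\in\mathbb R^d$, the transfer matrix on $\Omega_L$ moves from $x$ to the last $L$ letters of $xe$, where $e$ is a letter, with weight $\exp(k\cdot e)\,w(xe)/w(x)$. It is primitive. Let $\rho(k)$ be its Perron eigenvalue, and put $\rho=\rho(0)$ and $f(k)=\log(\rho(k)/\rho)$. By lattice symmetry $\nabla f(0)=0$ and the Hessian of $f$ at $0$ is a multiple $s=s_L$ of the identity. The effective interaction at scale $L$ is
\[
u=u_L=\beta L^{2-p}(sL)^{-d/2}=\beta L^{\eps}s^{-d/2}.
\]

Let $\mathcal X=\Omega_L\cup\{\emptyset\}$. By the Perron--Frobenius theorem and reversal symmetry, there is a positive function $\psi$ on $\mathcal X$ such that
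\begin{equation}\label{eq:PF}
\lim_{n\to\infty}\rho^{-n}\sum_{\gamma\in\Omega_n}\frac{w(x\gamma y)}{w(x)w(y)}=\psi(x)\psi(y^*),\qquad
\sum_{\gamma\in\Omega_n}w(x\gamma)\psi(x\gamma)=\rho^nw(x)\psi(x)
\end{equation}
for $x,y\in\mathcal X$, the second identity holding for all $n\geq L$. For $n\geq L$ the formulae
\[
\PP(\omega)=\rho^{-n}w(\omega)\psi(\omega^*)\psi(\omega),\qquad
\PP^+(\omega)=\rho^{-n}w(\omega)\psi(\omega)/\psi(\emptyset)
\]
define probability measures on $\Omega_n$. The first is the stationary law of the walk with memory $L$.

\subsection{Envelopes}

Let $\lambda>0$ and let $a$ be a positive function on $\mathcal X$. For $n\geq L$ and $x,y\in\mathcal X$, define a measure $K_n(x,y;\cdot)$ on $\Omega_n$ and a measure $\mu$ on $\Omega_L$ by
\[
K_n(x,y;\gamma)=\frac{w(x\gamma y)}{\lambda^nw(x)w(y)\,a(x)a(y^*)},\qquad
\mu(x)=\lambda^{-L}w(x)a(x)a(x^*).
\]
We write $K_n(x,y;F)$ for the integral of a function or event $F$. A \emph{window measure} on $\Omega_n$ is one of the four measures
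\[
m_n(\omega)=\lambda^{-n}w(\omega)\,\alpha_-(\omega)\,\alpha_+(\omega),\qquad
\alpha_-(\omega)\in\{a(\omega^*),1/a(\emptyset)\},\quad\alpha_+(\omega)\in\{a(\omega),1/a(\emptyset)\}.
\]
An end is called \emph{free} if it carries the factor $1/a(\emptyset)$. Statements about $m_n$ refer to all four choices unless we say otherwise. With no free end, $m_L=\mu$. With two free ends, $m_n=K_n(\emptyset,\emptyset;\cdot)$.

An interval of length at most $L$ cannot reach across a word of length at least $L$. Hence, if $\omega'$, $\gamma$ and $\omega''$ all have length at least $L$, then
\begin{equation}\label{eq:glue}
m(\omega'\gamma\omega'')=m(\omega')\,K(x,y;\gamma)\,m(\omega'').
\end{equation}
Here $x$ consists of the last $L$ letters of $\omega'$, the word $y$ consists of the first $L$ letters of $\omega''$, and the two new ends are not free. We call the use of \eqref{eq:glue} \emph{inserting a gap} at the position of $\gamma$. The same factorisation holds for $K_n(x,y;\cdot)$.

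The following definition involves constants $A$, $\delta$ and $A'$. They will be chosen in that order and will depend only on $d$.

\begin{definition}
An \emph{envelope at scale $L$} is a triple $(\lambda,R,a)$, with $R\geq1/\delta$, which has the following properties.
\begin{itemize}
\item[(E1)] For $L\leq n\leq3L$, $x,y\in\mathcal X$ and $z\in\ZZ^d$,
\[
K_n(x,y;X=z)\leq G_{n,R^2n/L}(z)+\delta R^{-d}e^{-|z|/R}.
\]
\item[(E2)] $\mu(1)\leq1+\delta$, \ $\iint K_L(x,y;1)\,\mu(\dd x)\mu(\dd y)\geq1-\delta$ \ and \ $\int K_L(\emptyset,y;1)\,\mu(\dd y)\geq1-\delta$.
\item[(E3)] $\mu(e^{|X|/R})\leq A$.
\item[(E4)] $m_n(X_J=z)\leq A'R^{-d}(L/|J|)^{7/4}$ for $3L\leq n\leq24L$, all non-empty intervals $J$ and all $z$.
\end{itemize}
The envelope is \emph{$(M,B)$-regular} if in addition $m_n(V_L^2)\leq Bu_L^2$ for $3L\leq n\leq ML$.
\end{definition}

Given an envelope, we put $h=\psi/a$. We write $\bar K_n$, $\bar\mu$ and $\bar m_n$ for the measures obtained on replacing $\lambda$ by $\rho$. They also satisfy \eqref{eq:glue}.

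\subsection{Perturbations of a projection}\label{sec:kato}

We recall some standard facts, which follow by integrating the resolvent around $0$ and $1$; see \cite[Chapter II]{Kato}. Let $\Pi$ be a rank-one orthogonal projection and suppose $\|T-\Pi\|\leq1/20$. Then $T$ has a simple eigenvalue $\Lambda(T)$ near $1$, with a rank-one spectral projection $\Pi_T$. Both are analytic in $T$, and
\[
|\Lambda(T)-1|+\|\Pi_T-\Pi\|\leq C\|T-\Pi\|,\qquad\|T^j-\Lambda(T)^j\Pi_T\|\leq C4^{-j}.
\]
If also $\|T+N-\Pi\|\leq1/20$, then
\begin{equation}\label{eq:pert}
\Lambda(T+N)=\Lambda(T)+\operatorname{tr}(\Pi_TN)+O(\|N\|^2).
\end{equation}
All the constants are absolute. On $L^2(\mu)$ we write $\Pi_T\phi=r\int l\phi\,\dd\mu$, where the right and left eigenfunctions $r$ and $l$ have bounded norms and $\int lr\,\dd\mu=1$.

\section{Estimates at a single scale}\label{sec:single}

This section proves two lemmas. From now on $C$ and $c$ denote positive constants which depend only on $d$ and $A$. Constants with further dependence carry subscripts.

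\begin{lemma}\label{lem:llt}
For every $A$ there are $\delta>0$, $n_*<\infty$ and a function $\zeta(t)$ decreasing to $0$ as $t\to\infty$, all depending only on $d$ and $A$, such that every envelope satisfies the following.
\begin{itemize}
\item[(i)] $R^2/4\leq sL\leq CR^2$, \ $1/2\leq(\lambda/\rho)^L\leq2$, \ $h\leq2$ \ and \ $h(\emptyset)\geq1/2$.
\item[(ii)] $\bar K_n(x,y;1)\leq C$ and $\bar K_n(x,y;X=z)\leq C(sn)^{-d/2}$ for all $n\geq L$.
\item[(iii)] For $n\geq n_*L$,
\[
\big|\bar K_n(x,y;X=z)-h(x)h(y^*)G_{n,sn}(z)\big|\leq\zeta(n/L)\,(sn)^{-d/2}e^{-2|z|/\sqrt{sn}}.
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:moment}
With this $\delta$, every envelope satisfies the following for $n\geq3L$.
\begin{itemize}
\item[(i)] $\bar m_n(1)\leq C$, and
\[
\bar m_n(X_J=z)\leq\begin{cases}C(s|J|)^{-d/2}&\text{if }|J|>10L,\\ CA'R^{-d}(L/|J|)^{7/4}&\text{if }1\leq|J|\leq10L.\end{cases}
\]
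\item[(ii)] If $b\geq100$ and $n\leq MbL$, then $\bar m_n(V_{bL}^2)\leq C_{b,M,A'}\,u^2$.
\end{itemize}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:llt}}

For $k\in\mathbb C^d$, let $T_k$ be the operator on $L^2(\mu)$ with kernel
\[
T_k(x,y)=K_L(x,y;e^{k\cdot X})\,e^{k\cdot X(y)}.
\]
For real $k$ it is conjugate to $\lambda^{-2L}$ times the $2L$-th power of the transfer matrix. Let $\TT$ be the Voronoi cell at the origin of the lattice generated by $2\pi\ZZ^d$ and $(\pi,\dots,\pi)$, and put $\hat G(k)=\sum_zG_{L,R^2}(z)e^{k\cdot z}$. Since $R\geq1/\delta$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\hat G(k)=e^{R^2k\cdot k/2}+O(\delta)\qquad\text{for }|\mathrm{Re}\,k|\leq1/(4R),\ \ \mathrm{Im}\,k\in\TT.
\end{equation}

\paragraph{The operator is close to rank one.}
Let $q(z)$ be the right-hand side of (E1) for $n=L$, and put
\[
\Delta(x,y)=\sum_z\big(q(z)-K_L(x,y;X=z)\big).
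\]
Every term is non-negative and $\sum_zq(z)=1+O(\delta)$. By (E2), therefore, $\mu(1)=1+O(\delta)$ and $\iint\Delta\,\dd\mu\,\dd\mu\leq C\delta$. Also $\Delta\leq C$. For $|\mathrm{Re}\,k|\leq1/(4R)$, the Cauchy--Schwarz inequality gives
\[
\Big|K_L(x,y;e^{k\cdot X})-\sum_zq(z)e^{k\cdot z}\Big|\leq\Delta(x,y)^{1/2}\Big(\sum_zq(z)e^{|z|/2R}\Big)^{1/2}\leq C\Delta(x,y)^{1/2}.
\]
By Cauchy--Schwarz and (E3), $\iint\Delta(x,y)e^{|X(y)|/2R}\,\dd\mu\,\dd\mu\leq C\delta^{1/2}$. Hence
\begin{equation}\label{eq:rankone}
\big\|T_k(x,y)-\hat G(k)e^{k\cdot X(y)}\big\|_{L^2(\mu\otimes\mu)}\leq C\delta^{1/4}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto the constants. By \eqref{eq:poisson}, \eqref{eq:rankone} and (E3), we can choose $c_0\in(0,1/16]$ so that, for small $\delta$,
\begin{equation}\label{eq:close}
\|T_k-\Pi\|\leq C(\delta^{1/4}+|k|R)\leq1/40\qquad\text{for }|k|\leq c_0/R.
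\end{equation}
For later use, note that this argument used only $R\geq1/\delta$, (E1) with $n=L$, the first two parts of (E2), and (E3).

\paragraph{Proof of (i).}
For real $k$ in the ball $|k|\leq c_0/R$ we have $\Lambda(T_k)=(\rho(k)/\lambda)^{2L}$. Thus $(\lambda/\rho)^L=1+O(\delta^{1/4})$, and $f$ extends analytically to the complex ball with $|f|\leq C/L$. By \eqref{eq:rankone} and \eqref{eq:pert}, on this ball
\[
\log\Lambda(T_k)=\tfrac12R^2k\cdot k+\log\mu(e^{k\cdot X})+O(\delta^{1/4}).
\]
Differentiate twice in $k_1$ at $0$, using Cauchy's estimate for the error. The middle term contributes a variance, which lies in $[0,CR^2]$. So $R^2/2\leq2Ls\leq CR^2$ when $\delta$ is small. Cauchy's estimate also gives
\begin{equation}\label{eq:taylor}
f(k)=\tfrac12s\,k\cdot k+O(|k|^3R^3/L)\qquad\text{for }|k|\leq c_0/(2R).
\end{equation}

By \eqref{eq:PF}, for every $x\in\mathcal X$,
\begin{equation}\label{eq:eigen}
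h(x)=(\lambda/\rho)^{2L}\int K_L(x,y;1)h(y)\,\mu(\dd y).
\end{equation}
In particular $h$ is the leading eigenfunction of $T_0$ on $\Omega_L$. It is therefore a multiple of a function within $C\delta^{1/4}$ of $1$ in $L^2(\mu)$. The measure $\mu$ is invariant under reversal and $\int h(x)h(x^*)\mu(\dd x)=(\rho/\lambda)^L$, so the multiple is $1+O(\delta^{1/4})$. Now \eqref{eq:eigen}, (E1) and the last part of (E2) give $h\leq2$ and $h(\emptyset)\geq1/2$.

\paragraph{Proof of (iii).}
Write $n=n_0+2Lj$ with $L\leq n_0<3L$. Repeated use of \eqref{eq:glue} gives, for $j\geq1$,
\begin{equation}\label{eq:product}
\bar K_n(x,y;e^{k\cdot X})=(\lambda/\rho)^n\int T_k(x,x')\,\big[T_k^{\,j-1}K_{n_0}(\cdot,y;e^{k\cdot X})\big](x')\,\mu(\dd x').
\end{equation}
By (E1) and (E3), the functions $T_k(x,\cdot)$ and $K_{n_0}(\cdot,y;e^{k\cdot X})$ have $L^2(\mu)$ norm at most $C$ when $|\mathrm{Re}\,k|\leq1/(4R)$. This is uniform in $x,y\in\mathcal X$.

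Put $\sigma=\sqrt{sn}$, so that $\sigma/R\asymp\sqrt j$. Take $z$ with the parity of $n$, since otherwise there is nothing to prove. Choose $\theta\in\mathbb R^d$ with $|\theta|=2/\sigma$ and $\theta\cdot z=2|z|/\sigma$. Fourier inversion gives
\[
e^{\theta\cdot z}\bar K_n(x,y;X=z)=\frac{2}{(2\pi)^d}\int_\TT\bar K_n(x,y;e^{k\cdot X})e^{-i\tau\cdot z}\,\dd\tau,\qquad k=\theta+i\tau.
\]
We split the integral at $|\tau|=c_1/R$. Here $c_1\leq c_0/4$ is chosen so that \eqref{eq:taylor} implies $\mathrm{Re}\,f(k)\leq s|\theta|^2-s|\tau|^2/4$ when $|\theta|,|\tau|\leq c_1/R$.

On the inner region, \eqref{eq:product} and Section \ref{sec:kato} give
\[
\bar K_n(x,y;e^{k\cdot X})=e^{nf(k)}g(k)+O(3^{-j}),
\]
where $g$ is analytic, bounded by $C$ on the ball, and independent of $j$. Taking $k=0$ and $j\to\infty$ in \eqref{eq:PF} shows that $g(0)=h(x)h(y^*)$. Hence $g(k)=h(x)h(y^*)+O(|k|R)$. By \eqref{eq:taylor},
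\[
nf(k)=\tfrac12\sigma^2k\cdot k+O\big((1+\sigma|\tau|)^3j^{-1/2}\big),\qquad|e^{nf(k)}|\leq Ce^{-\sigma^2|\tau|^2/4}.
\]
Rescaling $\tau$ by $\sigma$, we find that the inner region contributes
\[
e^{\theta\cdot z}h(x)h(y^*)G_{n,sn}(z)+o(\sigma^{-d})\qquad\text{as }j\to\infty,
\]
uniformly over all envelopes and all $x,y,z$.

On the outer region, \eqref{eq:poisson}, \eqref{eq:rankone} and (E3) give
\[
(\lambda/\rho)^{2L}\|T_k\|\leq e^{-c_1^2/2}+C(\delta^{1/4}+|\theta|R)\leq1-c,
\]
provided $\delta$ is small and $j$ is large. Parseval's identity, (E1) and (E3) give
\[
\int_\TT\|T_k\|^2\,\dd\tau\leq C\iint\sum_{z'}K_L(x,y;X=z')^2e^{2\theta\cdot(z'+X(y))}\,\dd\mu\,\dd\mu\leq CR^{-d}.
\]
By \eqref{eq:product}, the outer region contributes at most $CR^{-d}(1-c)^j=o(\sigma^{-d})$. This proves (iii).

\paragraph{Proof of (ii).}
For $n\geq n_*L$ this follows from (iii). For smaller $n$, decompose the word as in \eqref{eq:product}. There are boundedly many factors, each of bounded mass. Given the other letters, the event $X=z$ fixes the displacement of one gap, and (E1) applies to that gap. \hfill$\square$

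\subsection{Proof of Lemma \ref{lem:moment}}

\paragraph{Proof of (i).}
The measure $\bar m_n$ is a product of one kernel $\bar K$ and at most two copies of $\bar\mu$. So its mass is at most $C$, by Lemma \ref{lem:llt}(ii).

If $|J|>10L$, insert a gap consisting of $J$ without its first and last $3L$ indices. Given the letters outside the gap, the event $X_J=z$ fixes the displacement of the gap. Lemma \ref{lem:llt}(ii) gives the bound.

Suppose $|J|\leq10L$. If $n\leq24L$, use (E4). Otherwise, on each side of $J$ which has at least $7L$ indices, insert a gap of length $L$ at distance $3L$ from $J$. Then $J$ lies in a window of length between $3L$ and $24L$, to which (E4) applies. All the other factors have mass at most $C$.

\paragraph{Proof of (ii).}
In this part constants may depend on $b$, $M$ and $A'$. Let $J=(i,j]$ and $J'=(i',j']$ be intervals of length greater than $bL$, and put $\ell=\max\{|i-i'|,|j-j'|\}$. We claim that
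\begin{equation}\label{eq:pair}
\bar m_n(X_J=X_{J'}=0)\leq CR^{-2d}\Big(1+\Big(\frac{L}{\ell\vee1}\Big)^{7/4}\Big).
\end{equation}

Suppose first that $\ell\geq10L$. By symmetry we may assume that $i'\geq i+10L$. Insert a gap at $\Gamma_1=(i+3L,i+4L]$, which lies in $J\setminus J'$. Insert a second gap $\Gamma_2\subset J'$ of length $L$, at distance at least $3L$ from the ends of $J'$, and either contained in $J$ or disjoint from it. Given the letters outside the gaps, $X_{J'}=0$ fixes $X_{\Gamma_2}$, and then $X_J=0$ fixes $X_{\Gamma_1}$. Lemma \ref{lem:llt}(ii), applied to each gap, gives $CR^{-2d}$.

Suppose next that $\ell<10L$. Let $I_1$ be the interval between $i$ and $i'$, and $I_2$ the interval between $j$ and $j'$. On our event $X_{I_1}=\pm X_{I_2}$, with a sign determined by $J$ and $J'$. Insert a gap of length $L$ in the middle of $J\cap J'$. The event $X_J=0$ fixes its displacement, which costs $CR^{-d}$. What remains is a product of two window measures, one containing $I_1$ and the other $I_2$. If $\ell\geq1$, apply part (i) to the longer of these two intervals to obtain \eqref{eq:pair}. If $\ell=0$, observe that (E2) and (E4) with $|J|=1$ imply $1\leq CR^{-d}L^{7/4}$. So \eqref{eq:pair} holds in this case too.

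There are at most $CL^2$ intervals $J$. For each of them, at most $C(\ell\vee1)$ intervals $J'$ have a given value of $\ell\leq CL$. Since $7/4<2$, summing \eqref{eq:pair} gives
\[
\bar m_n(V_{bL}^2)\leq C\beta^2L^{-2p}L^4R^{-2d}\leq Cu^2. \tag*{$\square$}
\]

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The theorem will follow by iterating the next statement.

\begin{proposition}\label{prop:step}
There are $A,\delta,A',b_0$, and a function $\chi(b)\leq1/2$ which tends to $0$ as $b\to\infty$, all depending only on $d$, with the following property. For each integer $b\geq b_0$ and each $B$ there is $u_*(b,B)>0$ such that, if $0\leq\eps\leq1/\log b$, if there is a $(b^2,B)$-regular envelope at scale $L$, and if $u_L\leq u_*(b,B)$, then:
\begin{itemize}
\item[(a)] for some $\vartheta$ with $|\vartheta|\leq\chi(b)$,
\[
(ds_{bL})^{d/2}-(ds_L)^{d/2}=(1+\vartheta)\,\kappa_d\,\beta\,\Phi(L,bL);
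\]
\item[(b)] for every $M$ there is an $(M,B')$-regular envelope at scale $bL$, where $B'=B'(b,M)$ does not depend on $B$;
\item[(c)] for $bL\leq n\leq b^2L$,
\[
\sum_z\Big(1+\frac{|z|^2}{s_Ln}\Big)\big|\QQ_n(S_n=z)-G_{n,s_Ln}(z)\big|\leq\chi(b).
\]
\end{itemize}
\end{proposition}

In the proof, unprimed quantities refer to scale $L$, and $L'=bL$. By regularity and Lemma \ref{lem:llt}(i),
\begin{equation}\label{eq:V}
\bar m_n(V_L^2)\leq C_{b,B}\,u^2\qquad\text{for }3L\leq n\leq b^2L.
\end{equation}

\subsection{The envelope at the next scale}\label{sec:next}

Let $\delta_1=c\delta$, where $c$ is a small constant, and define
\[
\lambda'=\rho,\qquad R'=\sqrt{sL'},\qquad a'=\psi+\delta_1a=(h+\delta_1)a.
\]
By Lemma \ref{lem:llt}(i), $\sqrt b/2\leq R'/R\leq C\sqrt b$. Let $K'$, $\mu'$ and $m'$ be the measures at scale $L'$ built from $\lambda'$, $a'$ and $w_{L'}$. Let $K^\circ$ and $\mu^\circ$ be defined in the same way, but with $w_L$ in place of $w_{L'}$. The extra interactions are non-negative, $a'\leq3a$, and $a'(\emptyset)\geq a(\emptyset)/2$. Therefore
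\begin{equation}\label{eq:dom}
K'\leq K^\circ,\qquad\mu'\leq\mu^\circ\leq9\bar m_{L'},\qquad m'_n\leq9\bar m_n,
\end{equation}
where the window measures on the two sides have the same free ends. We now check (E1)--(E4).

\paragraph{(E1).}
Let $L'\leq n\leq3L'$. Then $R'\leq\sqrt{sn}\leq2R'$, and Lemma \ref{lem:llt}(iii) gives
\[
K^\circ_n(x,y;X=z)\leq\frac{h(x)h(y^*)G_{n,sn}(z)+\zeta(b)R'^{-d}e^{-|z|/R'}}{(h(x)+\delta_1)(h(y^*)+\delta_1)}
\leq G_{n,sn}(z)+\frac{\zeta(b)}{\delta_1^{2}}R'^{-d}e^{-|z|/R'}.
\]
Since $sn=R'^2n/L'$, this is (E1) once $b$ is large.

\paragraph{(E2).}
Expanding $a'=\psi+\delta_1a$ gives $\mu^\circ(1)\leq\PP(1)+5\delta_1\bar m_{L'}(1)\leq1+\delta$, by the choice of $\delta_1$. Next, $a'\geq\psi$ and $w_{L'}\geq w_Le^{-V_L}$. Taking $\PP$ on $\Omega_{3L'}$ and $\PP^+$ on $\Omega_{2L'}$, we get
\[
\iint K'_{L'}(x,y;1)\,\dd\mu'\,\dd\mu'\geq\PP(e^{-V_L}),\qquad
\int K'_{L'}(\emptyset,y;1)\,\mu'(\dd y)\geq\frac{h(\emptyset)}{h(\emptyset)+\delta_1}\,\PP^+(e^{-V_L}).
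\]
Each of $\PP$ and $\PP^+$ is at most four times a measure $\bar m_n$. By \eqref{eq:V}, both right-hand sides are at least $1-2\delta_1-C_{b,B}u$. This is at least $1-\delta$ when $u$ is small.

\paragraph{(E3).}
By \eqref{eq:dom} and \eqref{eq:glue},
\[
\mu^\circ(e^{|X|/R'})\leq9\,\bar\mu(e^{|X|/R'})^2\,\sup_{x,y}\bar K_{L'-2L}(x,y;e^{|X|/R'}).
\]
H\"older's inequality gives $\bar\mu(e^{|X|/R'})\leq2(1+\delta)A^{R/R'}$, which is at most $4$ for large $b$. Once $b$ is so large that $\zeta(b-2)\leq1$, Lemma \ref{lem:llt}(iii) and $h\leq2$ bound the supremum by a constant depending on $d$ alone. Thus $\mu^\circ(e^{|X|/R'})$ is bounded by a constant which does not depend on $A$. We choose $A$ larger than this constant, and also larger than $\sup_n\mathbb E\exp(|S_n|\sqrt{d/n})$ for simple random walk. Lemma \ref{lem:llt} then determines $\delta$.

\paragraph{(E4).}
Let $3L'\leq n\leq24L'$. We use \eqref{eq:dom} and Lemma \ref{lem:moment}(i). If $|J|>10L$, then
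\[
m'_n(X_J=z)\leq CR'^{-d}(L'/|J|)^{d/2}\leq CR'^{-d}(L'/|J|)^{7/4}.
\]
We choose $A'$ larger than the last constant, and large enough for (E4) to hold for simple random walk with $\lambda=1$, $a=1$ and $R^2=L/d$. If $|J|\leq10L$, then
\[
m'_n(X_J=z)\leq CA'R^{-d}(L/|J|)^{7/4}\leq Cb^{d/2-7/4}A'R'^{-d}(L'/|J|)^{7/4}.
\]
Since $d\leq3$, the factor $Cb^{d/2-7/4}$ is less than $1$ for large $b$.

Thus $(\lambda',R',a')$ is an envelope. By \eqref{eq:dom} and Lemma \ref{lem:moment}(ii), $m'_n(V_{L'}^2)\leq C_{b,M}u^2$ for $3L'\leq n\leq ML'$. We show next that $s_{L'}/s=1+O(u\log b)$. It follows that $u\leq2u_{L'}$ when $u$ is small, and this completes the proof of (b).

\subsection{The change in the variance}

Let $\rho'(k)$ be the Perron eigenvalue at scale $L'$. For $x,\gamma,y\in\Omega_{L'}$, let $U$ be the sum of $\varphi_J(x\gamma y)$ over the intervals with $L<|J|\leq L'$ whose last index lies in $\gamma$ or $y$. Consider the following two operators on $L^2(\mu^\circ)$:
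\[
T^\circ_k(x,y)=K^\circ_{L'}(x,y;e^{k\cdot X})e^{k\cdot X(y)},\qquad
T'_k(x,y)=K^\circ_{L'}(x,y;e^{-U}e^{k\cdot X})e^{k\cdot X(y)}.
\]
We have $w_L(x\gamma y)e^{-U}/w_L(x)=w_{L'}(x\gamma y)/w_{L'}(x)$. So, for real $k$, their Perron eigenvalues are $(\rho(k)/\rho)^{2L'}$ and $(\rho'(k)/\rho)^{2L'}$.

Section \ref{sec:next} showed that $K^\circ$ and $\mu^\circ$ satisfy all the bounds used to prove \eqref{eq:close}. Hence $T^\circ_k$ is within $1/40$ of the projection onto the constants for $|k|\leq c_0/R'$. We work on this complex ball.

\paragraph{Linearisation.}
Let $m^\circ$ be the measure $\mu^\circ(x)K^\circ_{L'}(x,y;\gamma)\mu^\circ(y)$, which is at most $9\bar m_{3L'}$. Put
\[
W=\exp\big(|k|(|X(x)|+|X(\gamma)|+|X(y)|)\big).
\]
As $c_0\leq1/16$, the bounds (E1) and (E3) for $K^\circ$ and $\mu^\circ$ give $m^\circ(W^8)\leq C$. Also $U\leq V_L$. By \eqref{eq:V} and H\"older's inequality,
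\begin{equation}\label{eq:threehalves}
m^\circ(UW^2)\leq C_{b,B}\,u,\qquad m^\circ(U^{3/2}W^2)\leq C_{b,B}\,u^{3/2}.
\end{equation}
Since $(1-e^{-U})^2\leq U^{3/2}$, Cauchy--Schwarz gives $\|T'_k-T^\circ_k\|^2\leq C_{b,B}u^{3/2}$. So \eqref{eq:pert} applies when $u$ is small.

Let $r$ and $l$ be the eigenfunctions of $T^\circ_k$. The eigenvalue equations, together with (E1) and (E3), give $|r|\leq C$ and $|l(x)|\leq Ce^{|k||X(x)|}$. Now use $0\leq e^{-U}-1+U\leq U^{3/2}$ and \eqref{eq:threehalves} in \eqref{eq:pert}, and take logarithms. This yields
\begin{equation}\label{eq:lin}
\log\frac{\Lambda(T'_k)}{\Lambda(T^\circ_k)}=-\frac{m^\circ\big(l(x)\,U\,e^{k\cdot(X(\gamma)+X(y))}\,r(y)\big)}{\Lambda(T^\circ_k)}+O(C_{b,B}u^{3/2}),
\end{equation}
uniformly on the ball.

For real $k$, let $\PP_k$ be the stationary law of the walk with memory $L$ tilted by $e^{k\cdot X}$. The quotient on the right of \eqref{eq:lin} is then exactly $\PP_k(U)$. By stationarity it equals
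\begin{equation}\label{eq:first}
2L'\sum_{L<t\leq L'}\beta t^{-p}\,\PP_k(X_{(0,t]}=0).
\end{equation}

\paragraph{The probability of a loop.}
Let $r_k$ and $l_k$ be the eigenfunctions of the operator $T_k$ at scale $L$. For real $k$ and $t\geq L$ we have $\PP_k(X_{(0,t]}=0)=e^{-tf(k)}F_t(k)$, where
\[
F_t(k)=\Big(\frac\lambda\rho\Big)^Le^{-Lf(k)}\iint l_k(x)\,\bar K_t(x,y;X=0)\,e^{k\cdot X(y)}r_k(y)\,\mu(\dd x)\mu(\dd y).
\]
The function $F_t$ is analytic on the larger ball $|k|\leq c_0/R$. There it is bounded by $C(st)^{-d/2}$, by Lemma \ref{lem:llt}(ii) and (E3). In particular, \eqref{eq:first} continues analytically to complex $k$. Cauchy's estimate on the larger ball, together with $\nabla f(0)=0$, gives
\[
\partial_{k_1}^2\PP_k(X_{(0,t]}=0)\big|_{k=0}=-st\,\PP(X_{(0,t]}=0)+O\big(sL\,(st)^{-d/2}\big).
\]
Since $\int h(x)h(x^*)\bar\mu(\dd x)=1$, Lemma \ref{lem:llt} also gives
\[
\PP(X_{(0,t]}=0)=G_{t,st}(0)+O\big(\zeta(t/L)(st)^{-d/2}\big),
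\]
where we extend $\zeta$ to $[1,n_*]$ as a bounded function, using part (ii) of that lemma.

\paragraph{Proof of (a).}
Divide \eqref{eq:lin} by $2L'$ and differentiate twice in $k_1$ at $0$. The error term is analytic, so its second derivative contributes $O(C_{b,B}u^{3/2}R'^2/L')$. Recalling that $1-p-d/2=\eps-1$, we obtain
\[
s_{L'}-s=\beta s^{1-d/2}\sum_{L<t\leq bL}t^{\eps-1}\Big(\frac{2\cdot\one\{t\text{ even}\}}{(2\pi)^{d/2}}+O\big(\zeta(t/L)+L/t\big)\Big)+O(C_{b,B}u^{3/2}s).
\]
We have $b^\eps\leq e$, and so $L^\eps\log b\leq\Phi(L,bL)\leq eL^\eps\log b$. Because $\zeta(t)\to0$, the errors inside the sum total $L^\eps\,o(\log b)$ as $b\to\infty$. Therefore
\[
s_{L'}-s=\big(1+o(1)+O(C_{b,B}u^{1/2})\big)(2\pi)^{-d/2}\beta s^{1-d/2}\,\Phi(L,bL),
\]
where $o(1)$ is bounded by a function of $b$ alone which tends to $0$. If $u_*(b,B)$ is small, this gives $s_{L'}/s=1+O(u\log b)$. Part (a) now follows by expanding $(ds_{L'})^{d/2}$ around $s$.

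\paragraph{Proof of (c).}
Let $bL\leq n\leq b^2L$, and let $\QQ_n^L$ be the probability measure proportional to $w_L$ on $\Omega_n$. It is the normalisation of $\bar K_n(\emptyset,\emptyset;\cdot)$. By Lemma \ref{lem:llt}(iii) and $h(\emptyset)\geq1/2$, the sum in (c) with $\QQ_n^L$ in place of $\QQ_n$ tends to $0$ as $b\to\infty$. Moreover $\QQ^L_n(|S_n|^4)\leq C(sn)^2$.

The density of $\QQ_n$ with respect to $\QQ_n^L$ is $e^{-V_L}/\QQ_n^L(e^{-V_L})$. By \eqref{eq:V} it is within $C_{b,B}u$ of $1$ in $L^2(\QQ^L_n)$. Cauchy--Schwarz now gives (c), after decreasing $u_*$ if necessary. This completes the proof of Proposition \ref{prop:step}. \hfill$\square$

\subsection{The induction}\label{sec:induction}

Given $\eta$, fix $b\geq b_0$ so large that $\chi(b)$ and $1/b$ are small compared with $\eta$.

We start with $\lambda=1$, $a=1$ and $R^2=L_0/d$ at a fixed large scale $L_0$. The measures $K_n$, $\mu$ and $m_n$ are then dominated by the law of simple random walk. For that walk, the local limit theorem and the Gaussian upper bound (see \cite[Chapter 2]{LL}) give (E1) when $L_0$ is large. Properties (E3) and (E4) hold by our choice of $A$ and $A'$. Property (E2) holds when $\beta$ is small.

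As $\beta\to0$ we have $ds_{L_0}\to1$, uniformly in $p\geq0$, because a simple eigenvalue depends analytically on the matrix. In particular $u_{L_0}\geq c\beta$. Also $V_{L_0}\leq\beta n^2$ on $\Omega_n$. So this envelope is $(b^2,B)$-regular for some $B=B(b,L_0)$, which we take to be at least $B'(b,b^2)$.

Put $L_j=b^jL_0$. Suppose that Proposition \ref{prop:step} has been applied at the scales $L_0,\dots,L_{j-1}$. Then there is a $(b^2,B)$-regular envelope at scale $L_j$, and summing (a) gives
\begin{equation}\label{eq:sum}
(ds_{L_j})^{d/2}=(ds_{L_0})^{d/2}+(1+\vartheta_j)\,\kappa_d\,\beta\,\Phi(L_0,L_j),\qquad|\vartheta_j|\leq\chi(b).
\end{equation}
For small $\beta$ the right-hand side is at least $\frac12(1+\kappa_d\beta\Phi(L_0,L_j))$. Since $L_j^\eps=L_0^\eps+\eps\Phi(L_0,L_j)$, it follows that
\begin{equation}\label{eq:usmall}
u_{L_j}\leq2d^{d/2}\,\frac{\beta L_0^\eps+\eps\beta\Phi(L_0,L_j)}{1+\kappa_d\beta\Phi(L_0,L_j)}\leq2d^{d/2}\Big(\beta L_0^\eps+\frac{\eps}{\kappa_d}\Big).
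\end{equation}
If $\eps_0$ is small, then this is at most $u_*(b,B)$, and $\eps\leq1/\log b$. The proposition therefore applies at every scale $L_j$.

Now let $n\geq bL_0$, and choose $j$ with $bL_j\leq n<b^2L_j$. Then
\[
\beta\Phi(L_j,n)\leq2e^2u_{L_j}s_{L_j}^{d/2}\log b .
\]
The factor $u_{L_j}\log b$ is uniformly small when $\eps_0$ is small, and so is $\beta\Phi(1,L_0)$. By \eqref{eq:sum}, the ratio $ds_{L_j}/D_n$ is therefore $1+O(\chi(b))+o(1)$, where $o(1)\to0$ as $\eps_0\to0$, uniformly in $n$. Both assertions of Theorem \ref{thm:main} now follow from (c). Here we use that $s_{L_j}n\geq b/4$, so that $G_{n,s_{L_j}n}$ has mass close to $1$ and second moment close to $ds_{L_j}n$.

For $n<bL_0$, the law $\QQ_n$ tends to that of simple random walk as $\beta\to0$, and $D_n\to1$. So \eqref{eq:main} holds for these $n$ too. Finally, if $\eps>0$ then $D_n\asymp n^{2\eps/d}$, and $1+2\eps/d=2(2-p)/d$. \hfill$\square$

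\section{Proof of Theorem \ref{thm:critical}}\label{sec:critical}

Let $\eps=0$. Fix one ratio $b_1\geq b_0$, and let $\beta$ be small enough for the induction of Section \ref{sec:induction} to run with this ratio. By \eqref{eq:sum} we have $s_{L_j}\to\infty$. Hence $u_{L_j}=\beta s_{L_j}^{-d/2}\to0$, and this allows us to change to a larger ratio later on.

Let $b\geq b_1$ be arbitrary, and put $B=\max\{B'(b_1,b^2),B'(b,b^2)\}$. Choose $j\geq1$ so large that $u_{L_j}\leq u_*(b,B)$. Part (b) of Proposition \ref{prop:step}, applied at scale $L_{j-1}$ with $M=b^2$, gives a $(b^2,B)$-regular envelope at scale $L_j$.

From this point on we apply the proposition with ratio $b$. By (a) the variance increases at each step, so $u$ decreases and the hypotheses continue to hold. For $L=b^iL_j$ we obtain
\[
(ds_L)^{d/2}=(ds_{L_j})^{d/2}+(1+\vartheta_i)\,\kappa_d\,\beta\log(L/L_j),\qquad|\vartheta_i|\leq\chi(b).
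\]
For large $n$, choose such an $L$ with $bL\leq n<b^2L$, and apply (c). This shows that
\[
\limsup_{n\to\infty}\bigg(\Big|\frac{\QQ_n(|S_n|^2)}{n(\kappa_d\beta\log n)^{2/d}}-1\Big|+\sum_z\big|\QQ_n(S_n=z)-G_{n,nD_n/d}(z)\big|\bigg)\leq C\chi(b).
\]
The left-hand side does not depend on $b$. Letting $b\to\infty$ proves the theorem. \hfill$\square$

\section{Beyond the weakly interacting regime}\label{sec:open}

Nothing in this section is proved. The restriction $d\leq3$ entered through (E4), whose exponent has to lie strictly between $d/2$ and $2$. This reflects a real difference between the models. When $d=4$ and $p=0$, nearly parallel loops contribute at every scale to the sum in Lemma \ref{lem:moment}(ii). The strength of the interaction is then itself renormalised, and \eqref{eq:flow} no longer applies.

For $\eps>0$, Theorem \ref{thm:main} confines the limit points of $\QQ_n(|S_n|^2)/n^{2\nu}$ to a short interval around $(\kappa_d\beta/\eps)^{2/d}$. Equation \eqref{eq:flow} suggests that the effective interaction converges, and that it forgets its initial value. We therefore expect the following stronger form of universality.

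\begin{conjecture}
Let $d\leq3$ and $1/2<(2-p)/d<\nu_{\mathrm{SAW}}$. For all $\beta>0$, the rescaled path $\beta^{-1/d}n^{-\nu}S_{\lfloor nt\rfloor}$, $0\leq t\leq1$, converges under $\QQ_n$ to a process whose law depends only on $d$ and $p$.
\end{conjecture}

Away from $p=2-d/2$ the limiting interaction should no longer be small. The operator $T_k$ then has no reason to be close to rank one, and a proof of \eqref{eq:CPP} in full will need another source of mixing.

\end{document}
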